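\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,float}

\newtheorem{defi}{Definition}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{pf}{\noindent{\bf Proof}\enspace}{$\quad\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Strongly regular graphs from $O^-(6,2)$ without a computer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Crnkovi\'c, Rukavina and \v Svob classified by computer the strongly regular graphs with at most 600 vertices on which $O^+(6,2)$ or $O^-(6,2)$ acts transitively. Their main discovery was four new graphs: one with parameters $(216,40,4,8)$, two with parameters $(540,187,58,68)$ and one with parameters $(540,224,88,96)$. We give short, computer-free proofs that these graphs exist and are distinct. The graphs on 540 vertices all come from the unitary graph $NU(4,3)$ by one operation, which rescales two blocks of a matrix by sixth roots of unity. We do not reprove that the classification is exhaustive.
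\end{abstract}

{\bf AMS classification numbers:} 05E30, 05E18.

\section{Introduction}

We use Witt's theorem and other elementary facts on classical groups, for which see \cite{taylor}. Our reference for strongly regular graphs is \cite{bvm}. In the notation of \cite{atlas}, $O^-(6,2)$ is the simple group of order 25920. It is isomorphic to $U(4,2)$, to $PSp(4,3)$ and to $\Omega(5,3)$.

An SRG$(v,k,\lambda,\mu)$ is a $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ or $\mu$ common neighbours, according as they are adjacent or not. A $k$-regular graph with just two eigenvalues $\theta_1,\theta_2$ on the orthogonal complement of the all-one vector is strongly regular, with $\mu=k+\theta_1\theta_2$ and $\lambda=\mu+\theta_1+\theta_2$.

The computer search in \cite{crs} showed that there are exactly twelve strongly regular graphs with at most 600 vertices and a transitive action of $O^-(6,2)$, and exactly six for $O^+(6,2)$. Here graphs are primitive and are counted up to complementation. All were known before, except the four named in the abstract, which belong to $O^-(6,2)$.

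Crnkovi\'c, Pavese and \v Svob \cite{cps} later constructed the graph on 216 vertices without a computer, by a case analysis in the Hermitian surface of PG$(3,4)$. We take their definition, transfer it to a $5$-dimensional space over $\F_3$, and replace the case analysis by a look at the neighbours of one vertex. For the three new graphs on 540 vertices we know of no earlier computer-free construction. Ours is in the spirit of Godsil--McKay switching \cite{gm} and of the use of spreads of cliques by Haemers and Tonchev \cite{ht}. Graphs cospectral with unitary graphs in dimensions other than four were constructed in \cite{ips}.

We prove the existence half of the theorem of \cite{crs} on $O^-(6,2)$, including that the twelve graphs are pairwise non-isomorphic (Theorem \ref{twelve}). This includes every new graph of that paper, but it falls short of the full classification. That there are no further graphs for either group, and the determination of the full automorphism groups, still rest on the computation in \cite{crs}. No proof below uses \cite{crs} or \cite{cps}.

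\section{SRGs from $O^-(6,2)$}

\subsection{An SRG on 216 vertices}

Let $V=U\perp\pt r$ be the $5$-dimensional orthogonal space over $\F_3$ in which $U$ is spanned by $v_1,\dots,v_5$, with
$$v_1+\dots+v_5=0,\qquad (v_i,v_i)=-1,\qquad (v_i,v_j)=1\ \ (i\ne j),\qquad (r,r)=1 .$$
The reflection in a non-isotropic vector $u$ is denoted by $\sigma_u$. The 40 projective points of $U$ are spanned by the vectors $v_i$ and $v_i-v_j$ (norm $-1$), $v_i+v_j$ (norm $0$) and $v_i+v_j-v_k-v_l$ (norm $1$). Hence $V$ has 36 points of norm $1$: the point $\pt r$, the 15 in $U$, and the 20 points $\pt{r\pm(v_i+v_j)}$.

A {\it simplex} is an image of $S_0=\{\pt{v_1},\dots,\pt{v_5}\}$ under the full isometry group of $V$, which has order 103680. Its {\it pole} is the point orthogonal to it. The stabilizer of $S_0$ is $H=\pt{-1}\times{\rm Sym}(5)\times\pt{\sigma_r}$, of order 480. So there are 216 simplices, six for each point of norm $1$. Those with pole $\pt r$ are $S_0$ and
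$$S_a=\{\pt{v_a}\}\cup\{\pt{v_a-v_k}: k\ne a\},\qquad a=1,\dots,5 .$$
Since $H$ contains reflections in vectors of both nonzero norms, $\Omega(5,3)$ is already transitive on the simplices.

Two distinct simplices with $n$ common points have {\it type} $(=,n)$ if their poles are equal, $(\perp,n)$ if their poles are orthogonal, and $(*,n)$ otherwise. Let $\Gamma$ be the graph on the simplices whose edges are the pairs of type $(*,1)$.

\begin{tm}\label{t216}
The graph $\Gamma$ is an {\rm SRG}$(216,40,4,8)$.
\end{tm}

\begin{pf}
We first show that the simplices of a given type with respect to $S_0$ form one $H$-orbit, of the length $k_\tau$ shown in Table \ref{types}. The simplices $S_1,\dots,S_5$ form the orbit of type $(=,1)$.

Any other pole is $\pt t$ with $(t,t)=1$ and $(r,t)\in\{0,-1\}$. The reflection $\sigma=\sigma_{r-t}$ interchanges $r$ and $t$ and fixes $r^\perp\cap t^\perp$ pointwise. So the simplices with pole $\pt t$ are $\sigma S_0,\dots,\sigma S_5$, and
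$$S_0\cap\sigma S_a=S_0\cap S_a\cap t^\perp .$$
Up to the action of $H$ there are two choices of $t$.

\begin{itemize}
\item $t=-r-v_1-v_2$ (20 poles). Here $S_0\cap t^\perp=\{\pt{v_1},\pt{v_2}\}$. The type is $(*,2)$ for $a=0$, it is $(*,1)$ for $a=1,2$, and it is $(*,0)$ for $a=3,4,5$. The group ${\rm Sym}(2)\times{\rm Sym}(3)$ commutes with $\sigma$ and is transitive on each of these sets.
\item $t=v_1+v_2-v_3-v_4$ (15 poles). Here $S_0\cap t^\perp=\{\pt{v_5}\}$. The type is $(\perp,1)$ for $a=0,5$ and $(\perp,0)$ for $a=1,\dots,4$. The elements $(12)$ and $(13)(24)\sigma_r$ commute with $\sigma$ and generate a group transitive on the last four simplices. Also $\sigma_t$ fixes $v_5$ and sends $v_1$ to $v_5-v_2$, so $\sigma_r=\sigma\sigma_t\sigma$ sends $\sigma S_0$ to $\sigma S_5$.
\end{itemize}

Thus $\Gamma$ is arc-transitive of valency 40, and the number $c_\tau$ of common neighbours of two vertices depends only on their type $\tau$.

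The neighbours of $S_0$ are the simplices $T_{ij}^\varepsilon=\sigma S_i$ with pole $\pt{r+\varepsilon(v_i+v_j)}$, where $i\ne j$ and $\varepsilon=\pm1$. Here $\sigma x=x+(x,u)u$ with $u=r-\varepsilon(v_i+v_j)$. This shows that $T_{ij}^\varepsilon$ consists of the points
$$\pt{v_i},\qquad \pt{v_i-v_j},\qquad \pt{r+\varepsilon(v_l+v_m-v_i-v_k)}\quad\text{with }\{i,j,k,l,m\}=\{1,\dots,5\}.$$
The last three points determine $j$, as the missing index. The poles of $T_{12}^+$ and $T_{ij}^\varepsilon$ have inner product $1+\varepsilon(1+|\{1,2\}\cap\{i,j\}|)$. We can therefore read off the type of $T_{ij}^\varepsilon$ with respect to $T_{12}^+$. Below, $k$ and $l$ range over $\{3,4,5\}$.

\begin{center}\begin{footnotesize}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(i,j)$ & $(1,2)$ & $(2,1)$ & $(1,k)$ & $(k,2)$ & $(2,k),(k,1)$ & $(k,l)$\\
number of pairs & 1 & 1 & 3 & 3 & 6 & 6\\
\hline
$\varepsilon=+1$ & -- & $(=,1)$ & $(\perp,1)$ & $(\perp,1)$ & $(\perp,0)$ & $(*,0)$\\
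$\varepsilon=-1$ & $(*,2)$ & $(*,1)$ & $(*,1)$ & $(*,2)$ & $(*,0)$ & $(\perp,0)$\\
\hline
\end{tabular}
\end{footnotesize}\end{center}

Let $n_\tau$ be the number of times that $\tau$ occurs among these 39 neighbours. Counting the paths of length two that start at a fixed vertex and whose ends have type $\tau$ gives $k_\tau c_\tau=40n_\tau$. The last row of Table \ref{types} now shows that $\lambda=4$ and $\mu=8$.
\end{pf}

\begin{table}[H]
\begin{center}\begin{footnotesize}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\tau$ & $(*,1)$ & $(=,1)$ & $(*,2)$ & $(*,0)$ & $(\perp,1)$ & $(\perp,0)$\\
\hline\hline
$k_\tau$ & 40 & 5 & 20 & 60 & 30 & 60\\
$n_\tau$ & 4 & 1 & 4 & 12 & 6 & 12\\
$c_\tau$ & 4 & 8 & 8 & 8 & 8 & 8\\
\hline
\end{tabular}\end{footnotesize}
\caption{\footnotesize Pairs of simplices}\label{types}
\end{center}
\end{table}

\subsection{SRGs on 540 vertices}

Let $[\ ,\ ]$ be a symplectic form on $\F_3^4$. Extend it bilinearly to $\F_9^4$, where $\F_9=\F_3(i)$ and $i^2=-1$. Then $h(x,y)=i[x,\bar y]$ is a Hermitian form, and $h(a+ib,a+ib)=-[a,b]$ for $a,b\in\F_3^4$. Let $\Omega$ be the set of non-isotropic points. We denote a point and a vector spanning it by the same letter, and put
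$$q(x,y)=\frac{h(x,y)h(y,x)}{h(x,x)h(y,y)}\in\F_3 .$$
The graph $NU(4,3)$ has vertex set $\Omega$, and distinct $x,y$ are adjacent when $q(x,y)=1$, that is, when the line $xy$ is degenerate. The next lemma is classical (see \cite{bvm}).

\begin{lem}\label{nu}
The graph $NU(4,3)$ is an {\rm SRG}$(540,224,88,96)$. Its eigenvalues other than the valency are $8$ and $-16$.
\end{lem}

\begin{pf}
There are $820-280=540$ vertices. Scale two of them so that $h(x,x)=h(y,y)=1$. The neighbours of $x$ are the points $w=x+u$, where $u$ is one of the $28\cdot8=224$ nonzero isotropic vectors of $x^\perp$. For a common neighbour, $\beta=h(w,y)$ is one of the four elements of norm $1$.

If $y=x+u_0$ is adjacent to $x$, then $\beta=1+h(u,u_0)$. The value $\beta=1$ gives the 7 multiples of $u_0$ other than $0$ and $u_0$. Each other value gives one vector on each of the other 27 isotropic points. So $\lambda=88$.

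Otherwise the line $xy$ is non-degenerate, and $\beta$ determines the projection $w_0$ of $w$ on it. We have $h(w_0,w_0)\ne1$, since otherwise $q(w_0,x)=q(w_0,y)=1$, forcing $x=w_0=y$ as points. Hence $w-w_0$ is any of the 24 vectors of a prescribed nonzero norm on the perpendicular line. So $\mu=96$.
\end{pf}

From now on $L$ and $M$ denote hyperbolic lines of $\F_3^4$, of which there are 90. The set $\Omega$ is partitioned into the sets $\Omega_L$, where $\Omega_L$ consists of the six points of $L\otimes\F_9$ not defined over $\F_3$. The 45 sets $\Omega_L\cup\Omega_{L^\perp}$ are called {\it cells}.

Choose a basis $e,f$ of $L$ with $[e,f]=1$. The points of $\Omega_L$ are $x=ze+f$ with $z\in\F_9\setminus\F_3$, and we give $x$ the {\it label} $c(x)=\re z\in\F_3$. The three labels correspond to the three conjugate pairs $\{x,\bar x\}$. The group $SL(L)$ is generated by $z\mapsto z+1$ and $z\mapsto-1/z$. It is transitive on $\Omega_L$, and the second generator preserves labels. The map $e\mapsto-e$, $f\mapsto f$ negates both the form and the labels. Consequently,
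\begin{equation}\label{label}
\text{a map $M\to L$ multiplying the form by $\pm1$ acts on labels as $c\mapsto\kappa\pm c$,}
\end{equation}
with the same sign and some constant $\kappa$.

Let $\pi_L$ be the projection on $L$ along $L^\perp$. On $M$ it multiplies the form by a scalar $d=d(L,M)$, and $d(L,M)+d(L^\perp,M)=1$. The maps $\pi_L|_M$ and $\pi_M|_L$ are adjoint, so $d(M,L)=d$ and their product is the scalar $d$. If $d\neq0$, they induce mutually inverse bijections between $\Omega_M$ and $\Omega_L$.

We call $x\in\Omega_L$ and $y\in\Omega_M$ {\it linked} if $d=-1$. As $1-(-1)=-1$ in $\F_3$, this depends only on their cells. For linked vertices put
$$\delta(x,y)=c(x)-c(\pi_Ly).$$
By (\ref{label}), $\delta$ does not depend on the chosen bases. Also $\delta(x,y)=c(x)+c(y)-\kappa$ with $\kappa$ depending only on $\{L,M\}$, so $\delta$ is symmetric.

\begin{lem}\label{blocks}
In $NU(4,3)$ there are no edges inside a cell. If $\Omega_L$ and $\Omega_M$ lie in different cells, the neighbours in $\Omega_L$ of a vertex $y\in\Omega_M$ are
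\begin{itemize}
\item[\rm(a)] the point $\pi_Ly$, if $d=1$;
\item[\rm(b)] one point of each conjugate pair, if $d=0$;
\item[\rm(c)] the four points $x$ with $\delta(x,y)\ne0$, if $d=-1$.
\end{itemize}
\end{lem}

\begin{pf}
Let $x\in\Omega_L$. Then $h(x,y)=h(x,\pi_Ly)$. Since $x,\bar x$ is an orthogonal basis of $L\otimes\F_9$, we have $q(x,y)+q(\bar x,y)=d$.

For $M=L$ this shows that $q(x,y)$ is $1$ if $y=x$, is $0$ if $y=\bar x$, and is $-1$ otherwise. For $M=L^\perp$ we have $q(x,y)=0$. If $d\ne0$, then $q(x,y)=d\,q(x,\pi_Ly)$, which gives (a) and (c). In case (b), $\pi_L|_M$ has rank one. So $\pi_Ly$ spans a point defined over $\F_3$, and $q(x,y)=-q(\bar x,y)\ne0$.
\end{pf}

\begin{defi}
For $j\in\F_3$ define graphs $X_j$ and $Y_j$ on $\Omega$ as follows.
\begin{itemize}
\item Linked vertices are adjacent in $X_j$ if $\delta\ne j$, and in $Y_j$ if $\delta=j$.
\item Cells are cocliques in $X_j$ and cliques in $Y_j$.
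\item All other pairs are adjacent exactly when they are adjacent in $NU(4,3)$.
\end{itemize}
\end{defi}

Thus $X_0=NU(4,3)$. The group $PSp(4,3)$ acts transitively on all these graphs, and conjugation is an automorphism of each of them.

\begin{tm}\label{t540}
Each $X_j$ is an {\rm SRG}$(540,224,88,96)$, and each $Y_j$ is an {\rm SRG}$(540,187,58,68)$.
\end{tm}

\begin{pf}
We identify graphs with their adjacency matrices, acting on $\mathbb C^\Omega$. Let $B$ be the matrix of the edges in Lemma \ref{blocks}(a) and (b). Let $C_j$ be the matrix of the linked pairs with $\delta=j$, let $D=C_0+C_1+C_2$, and let $F$ be the matrix of the equivalence relation of lying in the same cell. Then
$$X_j=B+D-C_j,\qquad Y_j+I=B+C_j+F .$$

Put $\omega=e^{2\pi\sqrt{-1}/3}$. Let $E^\pm$ be spanned by the 90 functions that equal $\omega^{\pm c(x)}$ on one set $\Omega_L$ and vanish elsewhere, and let $E=E^+\oplus E^-$. The matrices $D$ and $F$ vanish on $E$. The blocks of $B$ of kind (b) also vanish on $E$, and those of kind (a) shift labels by a constant. So $B$ preserves $E^+$ and $E^-$. Since $\delta=c(x)+c(y)-\kappa$, the matrix $C_j$ interchanges $E^+$ and $E^-$, and $C_j=\omega^{\pm j}C_0$ on $E^\pm$. Therefore $X_j$ and $Y_j+I$ act on $E$ as
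$$\begin{pmatrix}B_+&\zeta^{-1}C_-\\ \zeta C_+&B_-\end{pmatrix},\qquad \zeta=-\omega^j\ \text{ and }\ \zeta=\omega^j\ \text{ respectively},$$
where $B_\pm$ and $C_\pm$ are the restrictions of $B$ and $C_0$ to $E^\pm$. These six matrices are conjugate to one another by matrices ${\rm diag}(I,\eta I)$ with $\eta^6=1$. So on $E$ they all have the same eigenvalues as $X_0$, and these lie in $\{8,-16\}$.

All our matrices are real symmetric, so they preserve $E^\perp$. A function in $E^\perp$ has equal sums over the three conjugate pairs of each $\Omega_L$. Hence $C_j=D/3$ on $E^\perp$, and there
$$X_j=X_0,\qquad Y_j+I=X_0-D/3+F .$$
As the all-one vector lies in $E^\perp$, this proves the claim for $X_j$.

Let $P\subset E^\perp$ be the space of functions constant on cells. By Lemma \ref{blocks}, a vertex of $Y_j$ has 11 neighbours in its own cell and four ($1+3$ or $2+2$) in every other cell. So $Y_j$ has valency 187, and it acts as the scalar $11-4=7$ on the functions in $P$ with sum zero. On $E^\perp\cap P^\perp$ both $D$ and $F$ vanish, so there $Y_j=X_0-I$.

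Altogether, the eigenvalues of $Y_j$ on the orthogonal complement of the all-one vector are $7$ and $-17$. Thus $\mu=187-119=68$ and $\lambda=58$.
\end{pf}

\subsection{The twelve graphs}

\begin{tm}\label{noniso}
The graphs $X_0$ and $X_1$ are not isomorphic, and neither are $Y_0$ and $Y_1$.
\end{tm}

\begin{pf}
Take a basis $e,f,p,p'$ of $\F_3^4$ with $[e,f]=[p,p']=1$ and $\pt{e,f}\perp\pt{p,p'}$. For $t\in\F_3$ put $f_t=f+tp$, $L_t=\pt{e,f_t}$ and $x_t=ie+f_t$. Any two hyperbolic lines in $p^\perp$ have $d=1$, and the projection between them is along $p$. So $\Delta=\{x_0,x_1,x_2\}$ is a triangle in all our graphs.

{\it Step 1: in each family, the number of common neighbours of $\Delta$ is different for $j=0$ and $j=1$.}
Only the vertices $w$ linked to some $x_t$ matter. Such a $w$ has $[w,e]\ne0$ and $[w,p]\ne0$, so it is not in the cell of any $x_t$. Scale it so that $[w,e]=-1$, and put $\varepsilon=h(w,w)$. Its projection on $L_t$ is $z_te+f_t$, where the elements $z_t=[w,f]+t[w,p]$ form an affine $\F_3$-line in $\F_9$. For the pair $x_t,w$ we find
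$$d=\varepsilon\im z_t,\qquad q=\varepsilon(z_t+i)\overline{(z_t+i)},\qquad\text{and}\quad\delta=-\re z_t\ \text{ if }d=-1 .$$
So if $w$ is not linked to $x_t$, they are adjacent exactly when $\varepsilon=1$ and $z_t\in\{0,i\}$, or $\varepsilon=-1$ and $z_t\in\{1,-1\}$.

If $\im z_t$ is constant, then $w$ is linked to all three $x_t$ and $\delta$ takes all three values. So $w$ is not a common neighbour in any of the graphs. Otherwise $w$ is linked to exactly one $x_t$. It is adjacent to the other two if and only if $\varepsilon=1$ and $\{z_0,z_1,z_2\}=\{0,i,-i\}$, and then the linked pair has $\delta=0$. These vertices $w$ are common neighbours in $Y_0$ and $X_1$, but not in $Y_1$ or $X_0$. One of them is $w=f+p-ip'$, which completes Step 1.

{\it Step 2: triangles with large stabilizers.}
Let $G$ be the direct product of $Sp(4,3)$ with the group generated by conjugation. The $3$-part of $|G|$ is 81. Hence the $G$-orbit of a triangle $T$ has length divisible by 27 unless $T$ is stabilized by a subgroup $K$ of order 9. The triangle $\Delta$ has such a subgroup: it is fixed pointwise by the transvections with centre $p$, and rotated by an isometry sending $(e,f,p)$ to $(e,f+p,p)$.

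Conversely, suppose that $K$ exists. The stabilizer in $Sp(4,3)$ of a vertex in $\Omega_L$ is $Z_4\times SL(L^\perp)$, whose Sylow $3$-subgroups have order 3 and are generated by transvections. So $K$ rotates $T$, and the kernel of this action is generated by a transvection. We may take its centre to be $p$, and then $T\subset p^\perp$ and $K$ fixes the vector $p$.

Either $T$ lies in one set $\Omega_L$, or its vertices lie in three different such sets. In the second case they are collinear with $p$, by Lemma \ref{blocks}(a). A rotation in $K$ has $3$-power order, so it sends a vector $x$ spanning a vertex of $T$ to $x+\gamma p$ with $\gamma\neq0$. After rescaling $x$ we get $T=\{x+tp:t\in\F_3\}$. Write $x=ie'+f'$ with $e',f'\in\F_3^4$. Applying conjugation if necessary, we may assume $[e',f']=1$. By Witt's theorem, $T$ lies in the orbit of $\Delta$.

{\it Step 3: counting modulo $27$.}
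Triangles inside a set $\Omega_L$ occur only in the graphs $Y_j$. Their number of common neighbours does not depend on $j$, because a linked vertex has only two neighbours in $\Omega_L$. Fix one of the two families, and let $m$ be the number of common neighbours of $\Delta$ when $j=0$. Count the triangles having exactly $m$ common neighbours. By Steps 1 and 2, the counts for $j=0$ and $j=1$ differ modulo 27 by the length of the orbit of $\Delta$, which is not divisible by 27.
\end{pf}

\begin{tm}\label{twelve}
The group $O^-(6,2)$ acts transitively on twelve pairwise non-isomorphic strongly regular graphs with the parameters listed in Table \ref{list}.
\end{tm}

\begin{table}[H]
\begin{center}\begin{footnotesize}
\begin{tabular}{|c|c|l|}
\hline
Parameters & Number & Graphs\\
\hline\hline
(27,10,1,5) & 1 & point graph of GQ$(2,4)$\\
(36,15,6,6) & 1 & points of norm 1 in $V$, under orthogonality\\
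(40,12,2,4) & 2 & point graphs of $W(3)$ and $Q(4,3)$\\
(45,12,3,3) & 1 & point graph of GQ$(4,2)$\\
(120,56,28,24) & 1 & complement of $NO^+(8,2)$\\
(135,64,28,32) & 1 & complement of the polar graph $O^+(8,2)$\\
\hline
(216,40,4,8) & 1 & $\Gamma$\\
(540,187,58,68) & 2 & $Y_0$, $Y_1$\\
(540,224,88,96) & 2 & $X_0$, $X_1$\\
\hline
\end{tabular}\end{footnotesize}
\caption{\footnotesize SRGs with a transitive action of $O^-(6,2)$}\label{list}
\end{center}
\end{table}

\begin{pf}
The last three rows follow from Theorems \ref{t216}, \ref{t540} and \ref{noniso}. The other graphs are classical \cite{bvm}, and the first five are the rank 3 graphs of the group. The two on 40 vertices differ, because the lines of each quadrangle are the maximal cliques of its graph and $W(3)\not\cong Q(4,3)$ \cite{pt}. Finally, the norm of a Hermitian form on $\F_4^4$ is a hyperbolic quadratic form on $\F_2^8$. The group $U(4,2)=SU(4,2)$ is transitive on its 120 non-singular vectors and on its 135 nonzero singular vectors.
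\end{pf}

\begin{rem}
Granting the classification in \cite{crs}, the graphs $\Gamma$, $Y_0$, $Y_1$, $X_1$, $X_0$ are the graphs called $\Gamma^2_8,\dots,\Gamma^2_{12}$ there, in this order. Indeed, a similitude of $\F_3^4$ with multiplier $-1$ changes $\delta$ into $-\delta$. It is therefore an automorphism of $Y_0$, which accounts for the larger automorphism group of $\Gamma^2_9$. It also shows that $X_1\cong X_2$ and $Y_1\cong Y_2$.
\end{rem}

\end{document}
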